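\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\XX{{\mathcal X}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title{The Structure of Conformally Rigid Circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is conformally rigid if constant edge weights maximize the second eigenvalue of its Laplacian and minimize the largest one. Gouveia, Steinerberger and Thomas showed that an abelian Cayley graph has this property exactly when certain eigenvector certificates exist. We study when they do. For $4$-regular abelian Cayley graphs on two generators we give a complete classification: besides edge-transitive graphs, there is one explicit family of covers of cycles and one sporadic graph, on $30$ vertices. This answers a question of Steinerberger and Thomas. In arbitrary degree, a circulant with $\lambda_2\le 1/6$ is lower conformally rigid if and only if it inherits $\lambda_2$ from an arc-transitive quotient. This describes all but finitely many lower conformally rigid circulants of each degree. The proof uses a linear independence theorem for roots of unity close to $1$.
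\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
This paper is concerned with the reasons why a circulant graph can be conformally rigid. Let $G=(V,E)$ be a finite, simple, connected graph on $N$ vertices. Edge weights $w_{ij}\ge0$ define a Laplacian $L(w)$ through
$$\langle x,L(w)x\rangle=\sum_{(i,j)\in E}w_{ij}(x_i-x_j)^2 .$$
We denote its eigenvalues by $0=\lambda_1(w)\le\dots\le\lambda_N(w)$, and we omit $w$ when all weights equal $1$. Making $\lambda_2(w)$ as large as possible for a given total weight is the problem of finding the fastest mixing Markov process on $G$ \cite{sun}. For most graphs the best weights are not constant.

\subsection{Conformal Rigidity.}
Following \cite{st,gst}, we call $G$ \textbf{lower conformally rigid} if $\lambda_2(w)\le\lambda_2$ for all weights of total $|E|$, and \textbf{upper conformally rigid} if $\lambda_N(w)\ge\lambda_N$ for all such weights. It is \textbf{conformally rigid} if both hold.

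Throughout, $\Gamma$ is an abelian group of order $N$, and $S=-S$ is a generating set of size $d$ with $0\notin S$. The Cayley graph $\Cay(\Gamma,S)$ is a \emph{circulant} if $\Gamma=\ZZ_N$. We abbreviate $\Cay(\ZZ_N,\{\pm a,\pm b\})$ to $C_N(a,b)$.

\subsection{Known Results.}
Steinerberger and Thomas \cite{st} proved that edge-transitive and distance-regular graphs are conformally rigid. They found many other examples among circulants by computer. They asked for a characterization of the conformally rigid graphs $C_N(a,b)$ in terms of $N,a,b$, and raised the same question for more generators \cite[\S2]{st}.

Gouveia, Steinerberger and Thomas \cite[Theorem 5.4]{gst} gave a necessary and sufficient criterion for abelian Cayley graphs: each of the two extreme eigenspaces has to contain a complex eigenvector whose correlations along $S$ are real and constant. They deduced that $C_{3n}(1,n-1)$ is conformally rigid for $n\ge6$. They also pointed out that the criterion certifies conformal rigidity without explaining it, and that the case of two generators remained open.

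Niu \cite{niu} has since shown that one real eigenvector suffices as a certificate, for all vertex-transitive graphs, and he asks what structure causes conformal rigidity. Assump\c{c}\~ao, Coutinho and Godsil \cite{acg} characterized the graphs that are rigid for all partial sums of eigenvalues: they are $1$-walk regular or $1$-walk biregular. This is a much stronger requirement than conformal rigidity.

\subsection{Main Results}
We replace the criterion of \cite{gst} by a description of the graphs that satisfy it. In \S2 we introduce \emph{cyclotomic quotients}. These are arc-transitive quotients $\Cay(\ZZ_M,H)$, where $H$ is a group of units. If an extreme eigenvalue comes from such a quotient, then the graph is rigid at that end of the spectrum.

\S3 proves that a set of roots of unity with $\sum(1-\re z)\le1/3$ is linearly independent over $\QQ$, whatever the number and the orders of its elements (Theorem~\ref{thm:indep}).

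\S4 applies this to circulants of arbitrary degree. If $\lambda_2\le1/6$, then lower conformal rigidity \emph{always} comes from a cyclotomic quotient, and there is a matching statement for $\lambda_N\ge 2d-1/6$ (Theorem~\ref{thm:structure}). In each degree, the hypothesis on $\lambda_2$ excludes only finitely many graphs. In particular, each odd degree contains only finitely many conformally rigid circulants. If the degree is a power of $2$, then cyclotomic quotients account for both ends of the spectrum, with finitely many exceptions (Corollary~\ref{cor:large}).

\S5 settles the case of two generators, for every abelian group and with no further hypothesis (Theorem~\ref{thm:two}). For circulants the answer is the following. A connected $4$-regular graph $C_N(a,b)$ is conformally rigid if and only if
\begin{enumerate}
\item $a^2\equiv\pm b^2 \pmod N$, or
\item after possibly replacing $b$ by $-b$, we have $n\ge5$ and
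$$\cos\frac{\pi}{m}\,\cos\frac{\pi t}{N}\le\cos\frac{2\pi}{n},$$
where $n=\gcd(N,a-b)$, $m=N/n$, the integer $k$ solves $na\equiv k(a-b) \pmod N$, and $t$ is the distance from $2k-n$ to $2m\ZZ$, or
\item it is $C_6(1,2)$ or $C_{30}(3,5)$, up to an automorphism of $\ZZ_N$.
\end{enumerate}

\subsection{Exceptional Examples.}
One might hope that every conformally rigid circulant is explained by quotients. This is false, and three examples mark the limits of \S4.
\begin{enumerate}
\item The graph $C_{30}(3,5)$ is conformally rigid, but no cyclotomic quotient accounts for its eigenvalue $\lambda_2=(5-\sqrt5)/2$ (Example~\ref{ex:sporadic}).
\item There are infinitely many conformally rigid circulants of degree $18$ for which no cyclotomic quotient accounts for $\lambda_N$ (Example~\ref{ex:18}).
\item For non-cyclic groups, lower conformal rigidity need not come from any edge-transitive quotient, however small $\lambda_2$ is (Example~\ref{ex:prism}).
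\end{enumerate}
We do not claim that the constant $1/6$ is optimal. We also do not list the finitely many exceptions in degrees $d\ge5$.

\section{Cyclotomic Quotients}

\subsection{Setup.}
The characters $\chi$ of $\Gamma$ form an eigenbasis for the Laplacian of $G=\Cay(\Gamma,S)$, with eigenvalues
$$\lambda(\chi)=d-\sum_{s\in S}\chi(s)=\sum_{s\in S}\bigl(1-\re\chi(s)\bigr).$$
We write $\XX_\lambda$ for the set of characters with eigenvalue $\lambda$.

\begin{definition}
A \textbf{certificate} for an eigenvalue $\lambda>0$ is a probability vector $\mu$ on $\XX_\lambda$ such that $\sum_\chi\mu_\chi\re\chi(s)$ does not depend on $s\in S$.
\end{definition}

Since $\XX_\lambda$ is closed under complex conjugation, the criterion of \cite{gst} can be stated as follows.

\begin{proposition}[{\cite[Corollary 4.9 and Theorem 5.3]{gst}}]\label{prop:cert}
The graph $\Cay(\Gamma,S)$ is lower conformally rigid if and only if $\lambda_2$ has a certificate. It is upper conformally rigid if and only if $\lambda_N$ has a certificate.
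\end{proposition}

The \emph{canonical embedding} on the eigenspace of $\lambda$ is given by the rows of a matrix whose columns are an orthonormal basis of that eigenspace. In it, the edge $(g,g+s)$ has squared length $\frac2N\sum_{\chi\in\XX_\lambda}(1-\re\chi(s))$. Hence this embedding is \emph{edge-isometric}, meaning that all edges have the same length, exactly when the uniform distribution on $\XX_\lambda$ is a certificate.

\subsection{A source of certificates}

\begin{definition}
A \textbf{cyclotomic quotient} of $G$ is a homomorphism $\rho:\Gamma\to\ZZ_M$, with $M\ge2$, such that $H=\rho(S)$ is a subgroup of $\ZZ_M^\times$ and all elements of $H$ have the same number $r$ of preimages in $S$. It \textbf{carries} the eigenvalue $\lambda$ if $\lambda/r$ is a Laplacian eigenvalue of $\Cay(\ZZ_M,H)$. Equivalently, some character in $\XX_\lambda$ factors through $\rho$.
\end{definition}

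The graph $\Cay(\ZZ_M,H)$ is arc-transitive, because $H$ acts on it by multiplication. The graph $G$ itself need not be edge-transitive.

\begin{lemma}\label{lem:carry}
If a cyclotomic quotient carries $\lambda>0$, then $\lambda$ has a certificate.
\end{lemma}
\begin{proof}
Let $\xi$ be a character of $\ZZ_M$ with $\xi\circ\rho\in\XX_\lambda$. The characters $\xi^h\circ\rho$, $h\in H$, all lie in $\XX_\lambda$. Their average at any $s\in S$ is $|H|^{-1}\sum_{h\in H}\xi(h)$.
\end{proof}

When the quotient is a cycle, the lower end of the spectrum controls the upper end.

\begin{lemma}\label{lem:cycle}
If a cyclotomic quotient with $M\geq 3$ and $H=\{\pm1\}$ carries $\lambda_2$, then it carries $\lambda_N$, and $G$ is conformally rigid.
\end{lemma}
\begin{proof}
Put $\tau(\chi)=\frac1d\sum_{s}\chi(s)$. By assumption $\tau(\chi)\le\cos(2\pi/M)$ for all $\chi\ne1$. If $M$ is even, a character that factors through $\rho$ attains the least possible value $\tau=-1$. If $M$ is odd, some character $\xi$ factors through $\rho$ and has $\re\xi(s)=-\cos(\pi/M)$ for all $s\in S$. For $\psi\ne\xi,\bar\xi$ we then have
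$$-2\cos(\pi/M)\,\tau(\psi)=\tau(\psi\xi)+\tau(\psi\bar\xi)\le2\cos(2\pi/M)<2\cos^2(\pi/M),$$
so $\tau(\psi)>\tau(\xi)$. Now apply Lemma~\ref{lem:carry} and Proposition~\ref{prop:cert}.
\end{proof}

\section{Roots of Unity Close to $1$}

Two characters with the same eigenvalue give a linear relation between roots of unity. Such relations have been used to study eigenvalues of circulants and discrete tori in \cite{et,xzz,xue}. The classical theory of Mann \cite{mann} and Conway and Jones \cite{cj} restricts a relation in terms of its length. We need a restriction that does not involve the length. Let $U_Q$ be the group of $Q$th roots of unity, and let $\varphi$ be Euler's function.

\begin{lemma}\label{lem:arc}
Let $\theta_1<\dots<\theta_k$ be real numbers whose differences lie in $(2\pi/Q)\ZZ$. If $\sum_j c_je^{i\theta_j}=0$ with rational $c_j$ that are not all zero, then $\theta_k-\theta_1\ge2\pi\varphi(Q)/Q$.
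\end{lemma}
\begin{proof}
Dividing by $e^{i\theta_1}$ gives a nonzero rational polynomial of degree at most $Q(\theta_k-\theta_1)/(2\pi)$ that vanishes at $e^{2\pi i/Q}$.
\end{proof}

Part (b) of the next theorem, and Step 1 of its proof, are classical \cite{mann,cj}.

\begin{theorem}\label{thm:indep}
A finite set $T$ of roots of unity is linearly independent over $\QQ$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sum_{z\in T}(1-\re z)\le 1/3$;
\item[(b)] $T\subset U_N$, and every prime factor of $N$ exceeds $|T|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not. Both hypotheses pass to subsets, so we may assume that $T$ is a minimal dependent set. Then $\sum_{z\in T}c_zz=0$ with all $c_z\in\QQ\setminus\{0\}$.

\emph{Step 1: splitting the relation.} The ratios of elements of $T$ generate a group $U_Q$ with $Q>1$. Let $p$ be the largest prime factor of $Q$, and put $Q'=Q/p$. Then $T$ lies in a coset $z_0U_Q$, but in no coset of $U_{Q'}$. If $p\mid Q'$, representatives of $U_Q/U_{Q'}$ are linearly independent over $\QQ(U_{Q'})$. The relation then splits along the cosets of $U_{Q'}$, which contradicts minimality. Hence $p\nmid Q'$. For $j\in\ZZ_p$ put
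$$T_j=T\cap z_0e^{2\pi ij/p}U_{Q'},\qquad \Sigma_j=\sum_{z\in T_j}c_zz=z_0e^{2\pi ij/p}\,b_j,\qquad b_j\in\QQ(U_{Q'}).$$
The minimal polynomial of $e^{2\pi i/p}$ over $\QQ(U_{Q'})$ is $1+x+\dots+x^{p-1}$, so all $b_j$ are equal. By minimality they are nonzero. Thus every $T_j$ is nonempty, and
\begin{equation}\label{eq:rotate}
\Sigma_{j+k}=e^{2\pi ik/p}\,\Sigma_j\qquad\text{for all } j,k.
\end{equation}
In particular $|T|\ge p$, which proves (b).

From now on assume (a). All elements of $T$ have arguments in $(-\pi/2,\pi/2)$, where $1-\cos\theta$ is convex. Let $\sigma_p=\prod(1-1/\ell)$, the product being over the primes $\ell<p$.

\emph{Step 2: $p\le13$.} Here $\varphi(Q)/Q\ge\sigma_{17}=192/1001$. By Lemma~\ref{lem:arc}, two of the arguments differ by at least $2\pi\sigma_{17}$. These two elements contribute at least $2(1-\cos\pi\sigma_{17})>0.35$ to the sum in (a), a contradiction.

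\emph{Step 3: $p\ge17$.} Let $\Theta_j$ be the set of arguments of $T_j$, and let $A_j=\max_{\theta\in\Theta_j}|\theta|$. Choose an integer $k\ge 0$ such that $\omega=2\pi k/p$ satisfies $|\omega-\pi\sigma_p|\le\pi/p$. If $\Theta_j+\omega$ meets $\Theta_{j+k}$, then $A_j+A_{j+k}\ge\omega$. If it does not, then \eqref{eq:rotate} is a nontrivial relation whose exponents form the set $(\Theta_j+\omega)\cup\Theta_{j+k}$. Their differences lie in $(2\pi/Q')\ZZ$, so Lemma~\ref{lem:arc} gives
$$\max\{2A_j,\ 2A_{j+k},\ \omega+A_j+A_{j+k}\}\ge2\pi\varphi(Q')/Q'\ge2\pi\sigma_p .$$
In every case $A_j+A_{j+k}\ge\pi(\sigma_p-1/p)$. Summing over $j$ shows that the mean of the $A_j$ is at least $\frac\pi2(\sigma_p-1/p)$.

To estimate $\sigma_p$, multiply the inequalities $(1-1/\ell)^2>(\ell-2)/\ell$ over all odd $\ell$ with $17\le\ell\le p-2$. This gives
$$\sigma_p\ge\sigma_{17}\sqrt{\frac{15}{p-2}}\ge\frac{0.742}{\sqrt p}\Bigl(1+\frac1p\Bigr).$$
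The function $0.742(1+u^2)-u$ decreases on $[0,17^{-1/2}]$ and exceeds $0.54$ at the right endpoint. Therefore $\sigma_p-1/p\ge0.54/\sqrt p$, and the mean of the $A_j$ is at least $y=0.27\pi/\sqrt p<0.21$. By Jensen's inequality,
$$\sum_{z\in T}(1-\re z)\ge\sum_j(1-\cos A_j)\ge p(1-\cos y)\ge0.49\,py^2>0.35,$$
which again contradicts (a).
\end{proof}

\section{Circulants of Arbitrary Degree}

\subsection{The structure theorem}
We can now prove a converse to Lemma~\ref{lem:carry}.

\begin{theorem}\label{thm:structure}
Let $G=\Cay(\ZZ_N,S)$ be a connected circulant of degree $d$ with $\lambda_2\le1/6$. The following are equivalent.
\begin{enumerate}
\item $G$ is lower conformally rigid.
\item The canonical embedding on the eigenspace of $\lambda_2$ is edge-isometric.
\item A cyclotomic quotient carries $\lambda_2$.
\end{enumerate}
If $\lambda_N\ge2d-1/6$, the same equivalence holds for upper conformal rigidity and $\lambda_N$. Both equivalences hold with no hypothesis on the eigenvalues if $N$ is prime, or if every prime factor of $N$ exceeds $2d$.
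\end{theorem}

\begin{proof}
Let $\lambda$ be the eigenvalue in question. By \S2, each of (2) and (3) implies (1). For the converse, we first check the following property.
\begin{itemize}
\item[$(*)$] For $\chi,\psi\in\XX_\lambda$, the set $T=\chi(S)\cup\psi(S)$ admits no nontrivial rational linear relation whose coefficients sum to zero.
\end{itemize}
If $\lambda\le1/6$, then $\sum_{z\in T}(1-\re z)\le2\lambda\le1/3$, and Theorem~\ref{thm:indep}(a) applies. If $\lambda\ge2d-1/6$, it applies to $-T$. If all prime factors of $N$ exceed $2d$, we use Theorem~\ref{thm:indep}(b). If $N$ is prime, a rational relation between the $N$th roots of unity has all $N$ coefficients equal. So $(*)$ holds in all cases.

Fix $\chi\in\XX_\lambda$, of order $M$, and write $\chi(g)=\zeta^{\rho(g)}$, where $\zeta=e^{2\pi i/M}$ and $\rho:\ZZ_N\to\ZZ_M$ is onto. Let $H\le\ZZ_M^\times$ be the stabilizer of the multiset $\rho(S)$. Note that $-1\in H$. If $\psi\in\XX_\lambda$, then $\sum_s\chi(s)=\sum_s\psi(s)$, and $(*)$ shows that the multisets $\chi(S)$ and $\psi(S)$ are equal. Since $S$ generates $\ZZ_N$, the character $\psi$ also has order $M$. The character group is cyclic, so $\psi=\chi^h$ for a unit $h$, and this unit lies in $H$. Conversely, $\chi^h\in\XX_\lambda$ for every $h\in H$. Thus
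$$\XX_\lambda=\{\chi^h:h\in H\}.$$

Now let $\mu$ be a certificate, so that $\sum_{h\in H}\mu_h\re\zeta^{hx}=c$ for all $x\in\rho(S)$. Average this identity over an $H$-orbit $O\subset\rho(S)$. Since $hO=O=-O$, we obtain
$$\frac1{|O|}\sum_{x\in O}\zeta^x=c .$$
Two different orbits would give a relation forbidden by $(*)$. Hence $\rho(S)$ is a single orbit $x_0H$, and its elements all have the same multiplicity. It generates $\ZZ_M$, so $x_0$ is a unit. Therefore $x_0^{-1}\rho$ is a cyclotomic quotient that carries $\lambda$. Finally, $\sum_{h\in H}\chi^h(s)=\sum_{h\in H}\zeta^{hx_0}$ for all $s\in S$, which gives (2).
\end{proof}

When $N$ is prime, every cyclotomic quotient is an isomorphism. So a circulant of prime order is lower (or upper) conformally rigid if and only if it is edge-transitive.

\subsection{Large circulants}

\begin{corollary}\label{cor:large}
Let $G$ be a connected circulant of degree $d\ge2$ and of order $N>\lceil11d^{3/2}\rceil^{\lceil d/2\rceil}$.
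\begin{enumerate}
\item $G$ is lower conformally rigid if and only if a cyclotomic quotient carries $\lambda_2$.
\item If $d$ is odd, then $G$ is not lower conformally rigid.
\item If $d$ is a power of $2$, then $G$ is conformally rigid if and only if each of $\lambda_2$ and $\lambda_N$ is carried by a cyclotomic quotient.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $q=\lceil11d^{3/2}\rceil$ and cut the unit circle into $q$ equal arcs. Up to sign, $S$ has $\lceil d/2\rceil$ elements, so two different characters send each of them to the same arc. Their ratio $\chi\neq1$ has $|\arg\chi(s)|\le2\pi/q$ on $S$. Hence
\begin{equation}\label{eq:small}
\lambda_2\le\frac{2\pi^2d}{q^2}\le\frac1{6d^2},
\end{equation}
and (1) follows from Theorem~\ref{thm:structure}.

If $d$ is odd, then $N/2\in S$. A cyclotomic quotient sends this element to a unit of additive order $2$, so $M=2$. The only positive eigenvalue that it carries is $2d$. This proves (2).

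For (3), it suffices to show that $\lambda_N\ge2d-1/6$ whenever a cyclotomic quotient $\rho$ carries $\lambda_2$. Let $\xi\circ\rho\in\XX_{\lambda_2}$, and let $\theta_h\in(-\pi/2,\pi/2)$ be the argument of $\xi(h)$, for $h\in H$. The vector $\theta\in\pi\QQ^H$ is nonzero, and $\theta_{-h}=-\theta_h$. Let $W\subset\RR^H$ be the span of its translates $\theta^g=(\theta_{gh})_{h\in H}$, for $g\in H$.

We claim that $W$ contains a vector with all entries $\pm1$. The complexification of $W$ is spanned by those characters of $H$ at which the Fourier transform of $\theta$ is nonzero. Since $\theta/\pi$ is rational, this set of characters is closed under Galois conjugation. Let $\kappa$ be one of them. It is nontrivial and $|H|$ divides $d$, so its order is $2^e$ with $e\ge1$. The group $U_{2^e}$ consists of a $\QQ$-basis of $\QQ(U_{2^e})$ together with its negatives. Hence some $\QQ$-linear functional $\ell$ on this field takes only the values $\pm1$ on $U_{2^e}$. Every such functional is a complex linear combination of the Galois automorphisms, so $\ell\circ\kappa\in W$. This proves the claim.

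Write $\pi\cdot(\ell\circ\kappa)=\sum_gy_g\theta^g$, and round each $y_g$ to a nearest integer $n_g$. The character $\psi=\prod_g(\xi^g\circ\rho)^{n_g}$ satisfies $|\arg(-\psi(s))|\le\frac12\sum_h|\theta_h|$ for all $s\in S$. Also $\lambda_2\ge\sum_h(1-\cos\theta_h)\ge\frac13\sum_h\theta_h^2$. By Cauchy--Schwarz and \eqref{eq:small},
$$2d-\lambda_N\le\sum_{s\in S}(1+\re\psi(s))\le\frac d8\Bigl(\sum_h|\theta_h|\Bigr)^2\le\frac38d^2\lambda_2<\frac16 .\qedhere$$
\end{proof}

\subsection{Limits of the theorem}
Part (3) of Corollary~\ref{cor:large} does not extend to all even degrees, even if the bound on $N$ is increased.

\begin{example}\label{ex:18}
Let $k$ be a positive multiple of $3$, and put $M=k^2+k+1$. The group $\ZZ_M\times\ZZ_{12}$ is cyclic. Consider its Cayley graph of degree $18$ with
$$S=\pm\bigl(\{1,k,k^2\}\times\{2,-2,3\}\bigr).$$
The character $(x,c)\mapsto\psi(x)e^{2\pi ijc/12}$ has eigenvalue $18-2\re(D_\psi E_j)$, where
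$$D_\psi=\psi(1)+\psi(k)+\psi(k^2),\qquad E_j=2\cos(\pi j/3)+i^j.$$
We have $E_{-j}=\overline{E_j}$ and $(E_0,\dots,E_6)=(3,\,1+i,\,-2,\,-2-i,\,0,\,1+i,\,1)$. If $j\ne0$, the eigenvalue is at least $18-6\sqrt5>4$. So for large $k$, by \eqref{eq:small}, the projection to $\ZZ_M$ carries $\lambda_2$. This projection is a cyclotomic quotient with $H=\{\pm1,\pm k,\pm k^2\}$.

Complex numbers of modulus one with $z_1z_2z_3=1$ satisfy
$$3+2\re(z_1+z_2+z_3)=|1+z_1+z_1z_2|^2\ge0.$$
Apply this to $\psi(1),\psi(k),\psi(k^2)$ and to their rotations by cube roots of unity. It shows that $D_\psi$ lies in the triangle with vertices $3U_3$. Checking the vertices gives $\re(D_\psi E_j)\ge-6$, with equality exactly when $\psi=1$ and $j\in\{\pm2,\pm3\}$. On the generators with $c=\pm2$ and $c=\pm3$, these characters have real parts $(-\frac12,-1)$ for $j=\pm2$, and $(-1,0)$ for $j=\pm3$. The weights $\frac23$ and $\frac13$ form a certificate for $\lambda_N$, so the graph is conformally rigid for all large $k$.

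The characters in $\XX_{\lambda_N}$ have order $4$ or $6$, so a cyclotomic quotient that carries $\lambda_N$ would have even order. But $(1,2)\in S$ is twice a group element, and cannot be sent to a unit of such a quotient. \qed
\end{example}

It also matters that the group is cyclic.

\begin{example}\label{ex:prism}
Let $R$ be the triangular prism and let $M\ge5$. Let $\Gamma$ consist of the vectors in $\ZZ_M^{V(R)}$ with coordinate sum zero, and let $S=\{e_u-e_v:u\sim v\}$. Characters correspond to functions $V(R)\to\ZZ_M$ modulo constants. Every cut of $R$ has at least three edges. Hence $\lambda_2=6-6\cos(2\pi/M)$, and $\XX_{\lambda_2}$ consists of the indicator functions, up to sign, of the six vertices and of one triangle. Equal weights on the vertices give a certificate. Conversely, the edges of the triangles force equal weights on the vertices, and the remaining edges then force weight zero on the triangle.

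So $G$ is lower conformally rigid, and the support of every certificate generates the whole character group. No certificate can therefore come from a proper quotient of $\Gamma$. Nor is $G$ itself edge-transitive, since the edges labeled $e_u-e_v$ lie in triangles exactly when $uv$ lies in a triangle of $R$. \qed
\end{example}

\section{Cayley Graphs on Two Generators}

\subsection{The classification}
In this section $\Gamma$ is any abelian group of order $N$, and $S=\{\pm a,\pm b\}$ is a generating set with four elements. Let $m\ge 2$ be the order of $a-b$, and put $n=N/m$. The group $\Gamma/\langle a-b\rangle$ is cyclic of order $n$ and is generated by $a$. Hence $na=k(a-b)$ for an integer $k$, which is unique modulo $m$. Let $t\in[0,m]$ be the distance from $2k-n$ to $2m\ZZ$.

\begin{theorem}[Classification for Two Generators]\label{thm:two}
The graph $G=\Cay(\Gamma,S)$ is lower conformally rigid if and only if one of the following holds.
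\begin{enumerate}
\item Some automorphism of $\Gamma$ sends $a$ to $b$ and $b$ to $\pm a$.
\item After possibly replacing $b$ by $-b$, we have $n\ge5$ and
\begin{equation}\label{eq:ineq}
\cos\frac\pi m\,\cos\frac{\pi t}N\le\cos\frac{2\pi}n .
\end{equation}
\item Up to a group isomorphism, $G$ is $C_6(1,2)$, $C_{12}(2,3)$ or $C_{30}(3,5)$.
\end{enumerate}
All of these graphs are conformally rigid, with the single exception of $C_{12}(2,3)$.
\end{theorem}

For $\Gamma=\ZZ_N$, condition (1) is the familiar condition $a^2\equiv\pm b^2\pmod N$ for edge-transitivity (see \cite{pw}). Indeed, this congruence forces $a$ and $b$ to be units, and the automorphism is then multiplication by $b/a$. Inequality \eqref{eq:ineq} always holds when $n\ge2m$. Taking $m=3$ recovers the family $C_{3n}(1,n-1)$ of \cite{gst}. Taking $N=21$ recovers the nine $4$-regular examples listed in \cite{st}.

With two generators, Proposition~\ref{prop:cert} is easy to apply. A certificate for $\lambda$ exists exactly when $\re\chi(a)-\re\chi(b)$ either vanishes somewhere on $\XX_\lambda$ or takes both signs there.

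\begin{example}\label{ex:sporadic}
For $C_{30}(3,5)$ we have to maximize $\cos(36^\circ j)+\cos(60^\circ j)$ over $j\not\equiv0\pmod{30}$. If $6\mid j$, the maximum is $\cos72^\circ+1$. If $j\equiv\pm1\pmod6$, then $j$ is odd and the maximum is $\cos36^\circ+\frac12$. All other values are at most $\frac12$. The two maxima are equal, so $\lambda_2=(5-\sqrt5)/2$. The larger cosine belongs to a different generator in the two cases, so $\lambda_2$ has a certificate. The graph is bipartite, so it is also upper conformally rigid. The characters in $\XX_{\lambda_2}$ have order $5$ or $30$, and $5\in S$. Hence no cyclotomic quotient carries $\lambda_2$.

For $C_{12}(2,3)$, the pairs $(\cos(60^\circ j),\cos(90^\circ j))$ for $j=1,\dots,6$ are
$$(\tfrac12,0),\quad(-\tfrac12,-1),\quad(-1,0),\quad(-\tfrac12,1),\quad(\tfrac12,0),\quad(1,-1).$$
The values $j=1$ and $j=4$ give a certificate for $\lambda_2$. Only $j=\pm2$ gives $\lambda_N$, so this graph is not upper conformally rigid. \qed
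\end{example}

\subsection{A lattice of characters}
Let $\zeta=e^{2\pi i/N}$. Let $X$ be the set of $(x,y)\in\ZZ^2$ for which some character has $\chi(a)=\zeta^x$ and $\chi(b)=\zeta^y$. Then $X/N\ZZ^2$ is the character group, so $X$ is a lattice of determinant $N$. The eigenvalue of $(x,y)$ is $4-2F(x,y)$, where
\begin{equation}\label{eq:F}
F(x,y)=\cos\frac{2\pi x}N+\cos\frac{2\pi y}N=2\cos\frac{\pi(x+y)}N\cos\frac{\pi(x-y)}N .
\end{equation}
Every character with $F>0$ has a unique representative in the open square $\Omega=\{|x|+|y|<N/2\}$. On $\Omega$, the function $F$ is strictly decreasing in $|x|$ and in $|y|$. By \eqref{eq:F}, it is also strictly log-concave there.

\begin{lemma}\label{lem:diag}
We have both $\lambda_2<4$ and $\chi(a)=\chi(b)$ for some $\chi\in\XX_{\lambda_2}$ if and only if $n\ge5$ and \eqref{eq:ineq} holds. In this case $G$ is conformally rigid.
\end{lemma}
\begin{proof}
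The relations between $a$ and $b$ are generated by $m(a-b)=0$ and $na=k(a-b)$. So $(x,y)\in X$ if and only if $x-y=jn$ and $x\equiv kj\pmod m$ for some integer $j$. In the coordinates $(\xi,\eta)=(x+y,x-y)$, the lattice $X$ therefore has the basis $(2m,0)$, $(\pm t,n)$ for a suitable sign. The values of $F/2$ at these two points are the right and left sides of \eqref{eq:ineq}, respectively.

The characters with $\chi(a)=\chi(b)$ are those of $\Gamma/\langle a-b\rangle\cong\ZZ_n$. If one of them attains $\lambda_2<4$, then $n\ge5$ and $\lambda_2=4-4\cos(2\pi/n)$. The second basis vector is a nontrivial character because $m\ge2$, and \eqref{eq:ineq} follows.

Conversely, assume $n\ge5$ and \eqref{eq:ineq}. Since $t\le m$, we have
$$\cos\frac\pi m\cos\frac\pi n\le\cos\frac{2\pi}n<\cos^2\frac\pi n,$$
so $m<n$. Suppose that a nonzero point of $X\cap\Omega$ has $F>2\cos(2\pi/n)$. By \eqref{eq:F}, $|\xi|<2m$ and $|\eta|<2m<2n$. It follows that $\eta=\pm n$ and $|\xi|\ge t$, which contradicts \eqref{eq:ineq}. Hence the cyclotomic quotient $\Gamma\to\ZZ_n$ carries $\lambda_2$, and Lemma~\ref{lem:cycle} applies.
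\end{proof}

The other way to obtain a certificate is a tie between two characters. This is an equation in four cosines of rational angles, and the solutions of such equations are known \cite{wlod,cj}. We will not need that list, because the tied characters form a basis of $X$.

\begin{lemma}\label{lem:tie}
Suppose that $\lambda_2<4$, and that $\XX_{\lambda_2}$ contains points $u,v\in X\cap\Omega$ with $|u_1|>|u_2|$ and $|v_1|<|v_2|$. Then either condition (1) of Theorem~\ref{thm:two} holds, or $G$ is $C_{12}(2,3)$ or $C_{30}(3,5)$ up to a group isomorphism.
\end{lemma}

\begin{proof}
The set $K=\{z\in\Omega:F(z)\ge F(u)\}$ is strictly convex and symmetric about $0$. It has $u$ and $v$ on its boundary, and no nonzero point of $X$ in its interior. So the triangle with vertices $0,u,v$ contains no other lattice point, and $u,v$ is a basis of $X$.

Suppose that $|u_1|=|v_2|$. Then $|u_2|=|v_1|$, so $v=Ru$ for a map of the form $R(x,y)=(\pm y,\pm x)$. Since $R^2=\pm I$, we have $RX=X$. The orthogonal map $R$ then also preserves the lattice of relations between $a$ and $b$, which is $N$ times the dual of $X$. So $R$ or $-R$ induces an automorphism as in (1).

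Otherwise, we may exchange $a$ and $b$ and change the signs of $u$, $v$ and $b$ so that
$$u=(\alpha,\delta),\qquad v=(\pm\gamma,\beta),\qquad \alpha>\beta>\gamma>\delta\ge0 .$$
The determinant and the tie give
\begin{equation}\label{eq:tie}
N=\alpha\beta\mp\gamma\delta,\qquad
\cos\frac{2\pi\alpha}N+\cos\frac{2\pi\delta}N=\cos\frac{2\pi\beta}N+\cos\frac{2\pi\gamma}N .
\end{equation}
Since $\alpha-\delta>\beta-\gamma$, the product formula \eqref{eq:F} shows that
\begin{equation}\label{eq:sum}
\beta+\gamma\ge\alpha+\delta+1 .
\end{equation}
In particular $\gamma\ge\delta+2$, $\alpha\ge4$ and $2\beta\ge\alpha+\delta+2$.

\emph{Step 1: a geometric bound.} We claim that
\begin{equation}\label{eq:lower}
2N\ge\alpha(\alpha+\delta+2).
\end{equation}
If $\delta=0$ or $v=(-\gamma,\beta)$, this follows from $N\ge\alpha\beta$. Suppose that $\delta>0$ and $v=(\gamma,\beta)$. The lattice point $u-v=(\alpha-\gamma,\delta-\beta)$ is not in the interior of $K$, and $|\delta-\beta|<\beta$. Comparing it with $v$ gives $\alpha-\gamma>\gamma$. By \eqref{eq:sum}, $\beta>\alpha/2+\delta+1$. Hence $N=\alpha\beta-\gamma\delta>\alpha(\beta-\delta/2)$ gives \eqref{eq:lower}.

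\emph{Step 2: an algebraic bound.} The monic polynomial
$$f(z)=z^\alpha\bigl(z^\alpha+z^{-\alpha}+z^\delta+z^{-\delta}-z^\beta-z^{-\beta}-z^\gamma-z^{-\gamma}\bigr)$$
has degree $2\alpha$. It vanishes at $\zeta$ and has a multiple zero at $1$. So it is divisible by $(z-1)^2\Phi_N(z)$, where $\Phi_N$ is the cyclotomic polynomial, and
\begin{equation}\label{eq:upper}
\varphi(N)\le2\alpha-2 .
\end{equation}
Together with \eqref{eq:lower}, this gives $(\varphi(N)+2)(\varphi(N)+6)\le8N$. If $N$ had four or more distinct prime factors, we would have $\varphi(N)^2/N\ge\frac12\cdot\frac43\cdot\frac{16}5\cdot\frac{36}7>8$. Hence $N$ has at most three, so $\varphi(N)\ge4N/15$, and the inequality gives $N\le80$. The pairs with $\alpha\ge4$ that satisfy $2N\ge\alpha(\alpha+2)$ and \eqref{eq:upper} are the following.
$$\begin{array}{c|c|c|c|c|c|c|c}
\alpha&4&5&6&7&8&9&10\\ \hline
N&12,14,18&18,20,24,30&24,30&36,42&42&60&60
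\end{array}$$

\emph{Step 3: the remaining cases.}
\begin{itemize}
\item If $\alpha=4$, then $(\beta,\gamma,\delta)=(3,2,0)$ and $N=12$.
\item If $\alpha=5$, then \eqref{eq:sum} leaves the triples $(4,2,0)$, $(4,3,0)$ and $(4,3,1)$. The last one gives $N=17$ or $23$, which are not in the table. The first two give $N=20$, but neither $\cos72^\circ+\cos36^\circ$ nor $\cos72^\circ+\cos54^\circ$ equals $1$.
\item If $\alpha=6$, then $6\mid\gamma\delta$ and $\delta+2\le\gamma\le4$, so $\delta=0$. For $N=24$ we get $(\beta,\gamma)=(4,3)$, but $\cos60^\circ+\cos45^\circ\ne1$. For $N=30$ we get $\beta=5$, and \eqref{eq:tie} gives $\gamma=3$.
\item If $\alpha=7$ or $\alpha=9$, then equality holds in \eqref{eq:upper}, so $f=(z-1)^2\Phi_N$. For $N=36$ and $N=60$, $\Phi_N$ is a polynomial in $z^2$. The coefficient of $z^{2\alpha-1}$ in the product is then $-2$, whereas in $f$ it is $0$ or $-1$. For $N=42$ we have $\Phi_{42}=z^{12}+z^{11}-z^9-z^8+z^6-z^4-z^3+z+1$, and the product begins with $z^{14}-z^{13}-z^{12}+z^{10}+z^9$. But $f$ has at most four terms of degree greater than $\alpha$.
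\item If $\alpha=8$ or $\alpha=10$, then \eqref{eq:lower} forces $\delta=0$, so $N=\alpha\beta$. This rules out $\alpha=8$. For $\alpha=10$ we get $(\beta,\gamma)=(6,5)$, but $\cos36^\circ+\cos30^\circ\ne\frac32$.
\end{itemize}
So either $N=12$ and $v=(\pm2,3)$, or $N=30$ and $v=(\pm3,5)$. In both cases the character $v$ has order $N$. It is thus an isomorphism that identifies $G$ with $C_{12}(2,3)$ or $C_{30}(3,5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The graphs in (1) and the octahedron $C_6(1,2)$ are edge-transitive, and hence conformally rigid \cite[Proposition 2.1]{st}. The other graphs in the list are dealt with in Lemma~\ref{lem:diag} and Example~\ref{ex:sporadic}.

Conversely, let $G$ be lower conformally rigid. If $\lambda_2<4$, Proposition~\ref{prop:cert} places us in the situation of Lemma~\ref{lem:diag}, possibly after replacing $b$ by $-b$, or in that of Lemma~\ref{lem:tie}. If $\lambda_2\ge4$, the adjacency matrix has exactly one positive eigenvalue. A connected graph with this property is complete multipartite \cite{smith}, so $G$ is $K_5$, $K_{2,2,2}$ or $K_{4,4}$. The first is $C_5(1,2)$, which satisfies (1), and the second is $C_6(1,2)$. In the third case, $S$ consists of the elements of order $8$ in $\ZZ_8$ or of the elements of order $4$ in $\ZZ_4\times\ZZ_2$, and (1) holds.
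\end{proof}

A connected circulant $C_N(a,b)$ can also have degree less than four. It is then $K_2$ or a cycle, both of which are edge-transitive, or it is cubic. This last case completes the answer to the question in \cite{st}.

\begin{proposition}
The only lower conformally rigid connected cubic circulants are $K_4$ and $K_{3,3}$. Both are conformally rigid.
\end{proposition}
\begin{proof}
Let $N=2n$ and $S=\{\pm a,n\}$. The common value of a certificate is less than $1$, so some $\chi\in\XX_{\lambda_2}$ has $\chi(n)=-1$. Hence $\lambda_2\ge2$, with equality only if $\chi(a)=1$. The characters of $\ZZ_N/\langle n\rangle$ show that $\lambda_2\le2-2\cos(2\pi/n)$, so $n\le4$. If $n=4$, we would have $\chi(a)=1$, which is impossible because $a$ then generates $\ZZ_8$. This leaves the edge-transitive graphs $K_4$ and $K_{3,3}$, and the prism $C_6(2,3)$. For the prism, $\XX_{\lambda_2}$ consists of one character, with $\chi(2)=1$ and $\chi(3)=-1$, so there is no certificate.
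\end{proof}

By Example~\ref{ex:sporadic}, the optimal threshold for $\lambda_2$ in Theorem~\ref{thm:structure} lies between $1/6$ and $(5-\sqrt5)/2$.

\begin{question}
If a circulant with $\lambda_2<(5-\sqrt5)/2$ is lower conformally rigid, must a cyclotomic quotient carry $\lambda_2$?
\end{question}

\end{document}
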